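\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Lipschitz Schoenflies theorem\\ with linear bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kovalev's theorem on extending Lipschitz and bi-Lipschitz embeddings of the circle to homeomorphisms of the plane. One construction serves both sides of the curve. Cauchy's formula and the maximum principle take the place of harmonic measure estimates and symmetrization. The factor in the global Lipschitz bound drops from $10^{28}$ to $40$.
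\end{abstract}

\section{Introduction}

By the Schoenflies theorem, an embedding $f$ of the unit circle $\TT$ in the plane is the restriction of a homeomorphism $F$ of the plane. If $f$ or its inverse is Lipschitz, one would like $F$ to inherit this property, with a comparable constant.

Tukia~\cite{Tu80,Tu81} showed that $F$ can be taken bi-Lipschitz when $f$ is. Daneri and Pratelli~\cite{DP} obtained bounds of degree four for the constants and asked for linear ones. Kovalev found linear bounds for embeddings of the line~\cite{Ko12}, then for centrally symmetric embeddings of the circle~\cite{Ko18}, and finally answered the question in~\cite[Theorem~1.1]{Ko19}. We reprove that theorem, with better constants.

\begin{theorem}\label{main}
Let $f\colon\TT\to\CC$ be an embedding, and let $0\le\ell\le L\le\infty$ be such that
\begin{equation}\label{hyp}
\ell|a-b|\le|f(a)-f(b)|\le L|a-b|
\end{equation}
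for all distinct $a,b\in\TT$. Then there is a homeomorphism $F\colon\CC\to\CC$ with $F|_\TT=f$ such that, for $a\neq b$,
\begin{align}
10^{-8}\,\ell\,|a-b|&\le|F(a)-F(b)|\le 40L|a-b|, && a,b\in\overline\DD,\label{disk}\\
10^{-9}\,\frac{\ell^2}{L}\,|a-b|&\le|F(a)-F(b)|\le 40L|a-b|, && a,b\in\CC.\label{plane}
\end{align}
\end{theorem}

The values $\ell=0$ and $L=\infty$ are included. The factors in~\cite{Ko19} are $10^{-14}$ and $2\cdot10^{14}$ in~\eqref{disk}, and $10^{-25}$ and $10^{28}$ in~\eqref{plane}.

The proof in~\cite{Ko19} rests on~\cite{Ko18} in two ways. In the disk it uses estimates, derived there from the Beurling--Nevanlinna theorem, for the harmonic measure of four boundary arcs. Outside the disk it quotes the main theorem of~\cite{Ko18}, which requires a second set of such estimates and a symmetrization procedure for bi-Lipschitz maps. We use none of this. The results we quote from the theory of conformal maps are the theorems of Riemann and Carath\'eodory and Bieberbach's inequality $|a_2|\le2$.

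We keep Tukia's scheme~\cite{Tu81} of composing a Riemann map with the inverse of an extension of Beurling--Ahlfors type~\cite{BA}. From~\cite{Ko18,Ko19} we take the use of exponential coordinates, the idea of normalizing the boundary correspondence, and the final gluing argument. Our extension operator is the monotone one of Kovalev and Onninen~\cite{KO}, with their Gaussian kernel replaced by a rational one. This replacement is the main point: the Lipschitz bound for $F$ becomes a single application of Cauchy's formula, valid at every point on either side of the curve. The bound for $F^{-1}$ comes from the minimum principle for the odd part of a conformal map. The maximum principle for the odd part is a device of Landau and Toeplitz; see~\cite{BMMPR}.

Section~\ref{sec:ext} defines the extension operator, and \S\ref{sec:conf} contains three lemmas on conformal maps. The proof of Theorem~\ref{main} is in \S\ref{sec:proof}, and \S\ref{sec:rem} has some remarks.

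\emph{Notation.} The open unit disk is $\DD$ and the open upper half-plane is $\HH$. We always write $z=x+iy$. The hyperbolic distance $d$ in $\DD$ has length element $2|d\zeta|/(1-|\zeta|^2)$, and $\mu_\zeta(\xi)=(\xi+\zeta)/(1+\bar\zeta\xi)$. Integrals without limits are over $\RR$.

\section{Monotone extension of a circle homeomorphism}\label{sec:ext}

Let $\chi$ be an increasing homeomorphism of $\RR$ with $\chi(t+2\pi)=\chi(t)+2\pi$. Put
\[
k(s)=\frac{c}{(5+s^2)^4},\qquad c=\frac{400\sqrt5}{\pi},
\]
so that $\int k(s)\,ds=\int s^2k(s)\,ds=1$, and define
\[
H(z)=\int\chi(x+sy)\,(1+is)\,k(s)\,ds,\qquad z\in\overline\HH .
\]

\begin{proposition}\label{ext}
The map $H$ is smooth in $\HH$. Its derivative is a positive definite symmetric matrix, given by
\begin{equation}\label{DH}
\langle DH(z)v,v\rangle=\frac1y\int(v_1+sv_2)^2k(s)\,d\chi(t),\qquad s=\frac{t-x}{y},\quad v\in\RR^2 .
\end{equation}
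Moreover,
\begin{equation}\label{height}
|\im H(z)-y|\le\log 11,
\end{equation}
and the formulas $\Psi(e^{iz})=e^{iH(z)}$, $\Psi(0)=0$ define a homeomorphism $\Psi$ of $\overline\DD$ onto itself with $\Psi(e^{it})=e^{i\chi(t)}$.
\end{proposition}

\begin{proof}
Since $\chi(t)-t$ is continuous and periodic, $H$ is continuous on $\overline\HH$. It agrees with $\chi$ on $\RR$, and $H(z+2\pi)=H(z)+2\pi$. The substitution $t=x+sy$ shows that $H$ is smooth in $\HH$. If $\chi$ is smooth, then
\[
DH(z)=\int\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}\chi'(x+sy)\,k(s)\,ds,
\]
which gives symmetry and~\eqref{DH}. The general case follows by mollifying $\chi$, because both sides of~\eqref{DH} are integrals of $\chi$ against fixed integrable kernels (integrate by parts on the right). The form~\eqref{DH} is positive definite because $\chi$ is strictly increasing.

Next,
\[
\im H(z)=\int_0^\infty\big(\chi(x+sy)-\chi(x-sy)\big)\,s\,k(s)\,ds .
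\]
This is positive for $y>0$. The difference in parentheses is within $2\pi$ of $2sy$, so
\[
|\im H(z)-y|\le2\pi\int_0^\infty s\,k(s)\,ds=\frac{16\sqrt5}{15}<\log11 .
\]
Finally, $H$ is injective, since for distinct $z,z'\in\overline\HH$
\[
\langle H(z)-H(z'),z-z'\rangle=\int\big(\chi(x+sy)-\chi(x'+sy')\big)\big((x+sy)-(x'+sy')\big)k(s)\,ds>0 .
\]
Hence $\Psi$ is a well-defined injection of $\overline\DD$ into itself, and it is continuous, at $0$ by~\eqref{height}. It maps $\TT$ homeomorphically onto $\TT$, so it is surjective.
\end{proof}

\section{Estimates for conformal maps}\label{sec:conf}

In this section $\Phi\colon\overline\DD\to\CC\cup\{\infty\}$ is continuous, injective, and meromorphic in $\DD$. Either $\Phi$ is finite (the \emph{bounded case}) or $\Phi(0)=\infty$ (the \emph{unbounded case}). Set
\[
A(\zeta)=\Phi'(\zeta)\quad\text{or}\quad A(\zeta)=\zeta^2\Phi'(\zeta),
\]
respectively. In both cases $A$ is holomorphic and has no zeros in $\DD$.

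We use Bieberbach's theorem~\cite[Theorem~2.2]{Du} in the following form. If $G(\xi)=\beta/\xi+b_0+b_1\xi+\cdots$ is univalent in $\DD$, then
\begin{equation}\label{Bieb}
|w-b_0|\le2|\beta|\quad\text{for every }w\in\CC\setminus G(\DD).
\end{equation}
This is the inequality $|a_2|\le2$ for the univalent function $\beta/(G-w)=\xi+a_2\xi^2+\cdots$.

The first lemma is classical, going back to Koebe and, in the unbounded case, to Goluzin. We include a proof that covers both cases.

\begin{lemma}\label{dist}
For all $\zeta,\zeta'\in\DD$ we have $|A(\zeta')|\le e^{3d(\zeta,\zeta')}|A(\zeta)|$.
\end{lemma}

\begin{proof}
It suffices to show that $\frac12(1-|\zeta|^2)|A'(\zeta)/A(\zeta)|\le3$ for $\zeta\ne0$. Let $B=\Phi\circ\mu_\zeta$ and
\[
G(\xi)=\frac{B'(0)}{B(\xi)-B(0)}=\frac1\xi+b_0+\cdots,\qquad b_0=\bar\zeta-\frac{1-|\zeta|^2}{2}\,\frac{\Phi''(\zeta)}{\Phi'(\zeta)} .
\]
In the bounded case the quantity to be estimated is $|\bar\zeta-b_0|$, and $|b_0|\le2$ because $G$ omits $0$. In the unbounded case it is $|1/\zeta-b_0|$. By~\eqref{Bieb}, $|G(\xi)-1/\xi-b_0|\le3$ on $\TT$, and hence in $\DD$. Take $\xi=-\zeta$, where $G$ vanishes.
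\end{proof}

\begin{lemma}\label{odd}
For every $\zeta\in\DD$ there is $\xi\in\TT$ such that
\[
|\Phi(\mu_\zeta(\xi))-\Phi(\mu_\zeta(-\xi))|\le2(1-|\zeta|^2)|A(\zeta)| .
\]
\end{lemma}

\begin{proof}
By continuity and the compactness of $\TT$ we may assume $\zeta\ne0$. Let $B=\Phi\circ\mu_\zeta$. As $B$ is injective, $(B(\xi)-B(-\xi))/(2\xi)$ has no zeros in $\overline\DD$. In the unbounded case it has simple poles at $\pm\zeta$, which we cancel by multiplying by $\mu_\zeta(\xi)\mu_\zeta(-\xi)$; this does not change the modulus on $\TT$. In both cases we obtain a zero-free holomorphic function whose value at $0$ is $(1-|\zeta|^2)A(\zeta)$. Its modulus attains its minimum on $\TT$.
\end{proof}

\begin{lemma}\label{even}
In the unbounded case, $\diam\Phi(S)\ge\frac1{16}\diam\Phi(\TT)$ for every closed semicircle $S\subset\TT$.
\end{lemma}

\begin{proof}
Let $\beta$ be the residue of $\Phi$ at $0$, and fix $w\in\Phi(S)$. The holomorphic function $\xi^2(\Phi(\xi)-w)(\Phi(-\xi)-w)$ equals $-\beta^2$ at $0$. On $\TT$ its modulus is at most $\diam\Phi(S)\cdot\diam\Phi(\TT)$, since one of $\pm\xi$ lies in $S$. So this product is at least $|\beta|^2$, while $|\beta|\ge\frac14\diam\Phi(\TT)$ by~\eqref{Bieb}.
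\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Replacing $f$ by $\bar f$ if necessary, assume that $f$ traverses $\Gamma=f(\TT)$ counterclockwise. Let $\Omega_+$ and $\Omega_-$ be the components of the complement of $\Gamma$ in the sphere, with $\infty\in\Omega_-$.

\medskip
\textbf{Construction of the extension.}
By the theorems of Riemann and Carath\'eodory~\cite[Theorem~2.6]{Po}, there are homeomorphisms $\Phi_\pm\colon\overline\DD\to\overline{\Omega_\pm}$ that are conformal in $\DD$. We require $\Phi_-(0)=\infty$. The points $p_j=\Phi_+^{-1}(f(i^j))$, $j=0,1,2,3$, lie on $\TT$ in cyclic order, so the hyperbolic lines $p_0p_2$ and $p_1p_3$ cross. Precomposing $\Phi_+$ with an automorphism of $\DD$, we move the crossing point to $0$. Then
\begin{equation}\label{norm}
p_2=-p_0,\qquad p_3=-p_1 .
\end{equation}

From now on $\Phi$ stands for either of $\Phi_\pm$, with upper signs referring to $\Phi_+$, and $A$ is as in \S\ref{sec:conf}. We can write
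\[
\Phi(e^{it})=f(e^{\pm i\chi(t)})
\]
with $\chi$ as in \S\ref{sec:ext}. Let $H$ and $\Psi$ be the maps of Proposition~\ref{ext}, and define $F$ by $F(\Psi(\zeta)^{\pm1})=\Phi(\zeta)$ for $\zeta\in\overline\DD$. The two choices of sign define $F$ inside and outside $\TT$, and both give $F=f$ on $\TT$. Thus $F$ is a homeomorphism of the sphere that fixes $\infty$ and extends $f$. It is a local diffeomorphism on $\CC\setminus(\TT\cup\{0\})$.

Fix $z\in\HH$, put $\zeta=e^{iz}$, and let $\sigma_1\le\sigma_2$ be the eigenvalues of $DH(z)$. Differentiate the identity $F(e^{\pm iH(z)})=\Phi(e^{iz})$, noting that $|\zeta\Phi'(\zeta)|=e^{\mp y}|A(\zeta)|$. The singular values of $DF$ at $e^{\pm iH(z)}$ are then $e^{\pm(\im H(z)-y)}|A(\zeta)|/\sigma_j$. By~\eqref{height}, at this point
\begin{equation}\label{chain}
\|DF\|\le\frac{11\,|A(\zeta)|}{\sigma_1},\qquad \|(DF)^{-1}\|\le\frac{11\,\sigma_2}{|A(\zeta)|}.
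\end{equation}

\medskip
\textbf{The bound for $DF$.}
Suppose $L<\infty$. For $h>0$ let
\[
Q(w)=e^{\mp iw}\,\frac{\Phi(e^{i(w+h)})-\Phi(e^{iw})}{h},\qquad w\in\overline\HH .
\]
As a function of $e^{iw}$, this is holomorphic in $\DD$ and continuous on $\overline\DD$, so $Q$ is bounded. For real $t$, \eqref{hyp} gives $|Q(t)|\le L(\chi(t+h)-\chi(t))/h$. For any unit vector $v\in\RR^2$, Cauchy's formula yields
\[
\int Q(x+sy)\,\frac{(v_1+sv_2)^2}{(s+i\sqrt5)^8}\,\frac{s+i}{s-i}\,ds=-\frac{4\pi(v_1+iv_2)^2}{(1+\sqrt5)^8}\,Q(z).
\]
The integrand has modulus $|Q(x+sy)|(v_1+sv_2)^2k(s)/c$, and $(1+\sqrt5)^8/(4\pi c)<3.4$. Hence
\[
|Q(z)|\le3.4\,L\int\frac{\chi(t+h)-\chi(t)}{h}\,K(t)\,dt=3.4\,L\int\bigg(\frac1h\int_{u-h}^uK(t)\,dt\bigg)d\chi(u),
\]
where $K(t)=y^{-1}(v_1+sv_2)^2k(s)$ and $s=(t-x)/y$. Let $h\to0$. The left side tends to $|A(\zeta)|$. By dominated convergence and~\eqref{DH}, the last integral tends to $\langle DH(z)v,v\rangle$. Therefore $|A(\zeta)|\le3.4\,L\sigma_1$, and~\eqref{chain} gives
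\begin{equation}\label{upper}
\|DF\|\le40L\quad\text{on }\CC\setminus(\TT\cup\{0\}).
\end{equation}

\medskip
\textbf{The bound for $(DF)^{-1}$.}
Put $\lambda=\ell/4$ for $\Omega_+$ and $\lambda=\ell^2/(16\pi L)$ for $\Omega_-$.

\emph{Step 1: arcs and chords.} We claim that
\begin{equation}\label{chord}
\lambda\,(\chi(b)-\chi(a))\le|\Phi(e^{ib})-\Phi(e^{ia})|\qquad\text{whenever }a\le b\le a+\pi .
\end{equation}
Let $m=\min_t(\chi(t+\pi)-\chi(t))$. For $\Omega_+$, every closed semicircle contains one of $p_0,p_2$ and one of $p_1,p_3$, by~\eqref{norm}. The corresponding values of $\chi$ differ by an odd multiple of $\pi/2$, so $m\ge\pi/2$. For $\Omega_-$, Lemma~\ref{even} and~\eqref{hyp} give $m\ge\diam\Gamma/(16L)\ge\ell/(8L)$. In both cases $\ell m/(2\pi)\ge\lambda$. Now $\theta=\chi(b)-\chi(a)$ is at most $2\pi-m$, and so
\[
|\Phi(e^{ib})-\Phi(e^{ia})|\ge2\ell\sin\frac\theta2\ge\ell\,\frac{\theta(2\pi-\theta)}{2\pi}\ge\lambda\theta .
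\]
This is the only step in which the two sides of $\Gamma$ are treated differently.

\emph{Step 2: growth of $\chi$.} For $t>0$ let
\[
\Delta(t)=\chi(x+t)-\chi(x-t),\qquad \tau=\tan\min(t,\pi/4),\qquad r=\frac{1-\tau}{1+\tau}.
\]
Note that $\tau\le\min(1,4t/\pi)$. We claim that
\begin{equation}\label{scale}
\lambda\Delta(t)\le92\,t\,|A(re^{ix})| .
\end{equation}

Suppose first that $t\le\pi/4$. Choose $u\in[x-t,x+t]$ with $\chi(u)$ halfway between $\chi(x-t)$ and $\chi(x+t)$. Then $\chi$ increases by at least $\Delta(t)/2$ on each of $[u-2t,u]$ and $[u,u+2t]$. Apply Lemma~\ref{odd} at the point $re^{iu}$, and let $S$ be a closed semicircle containing $e^{iu}$ whose endpoints are the resulting points $\pm\xi$.

The map $\mu=\mu_{re^{iu}}$ fixes $\pm e^{iu}$ and moves no point of $\TT$ away from $e^{iu}$, so the arc $\mu(S)$ has length at most $\pi$. By the choice of $r$, we have $\mu(\pm ie^{iu})=e^{i(u\pm2t)}$. Since $S$ contains one of the two quarter circles ending at $e^{iu}$, the arc $\mu(S)$ contains one of the two arcs of length $2t$ ending there. Thus~\eqref{chord}, applied to the endpoints of $\mu(S)$, gives
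\begin{equation}\label{bisect}
\lambda\Delta(t)\le4(1-r^2)|A(re^{iu})|\le16\,\tau\,|A(re^{iu})| .
\end{equation}
Moving along the circle of radius $r$, we find $d(re^{iu},re^{ix})\le2rt/(1-r^2)\le t/(2\tau)\le1/2$. Lemma~\ref{dist} now gives~\eqref{scale}, because $64e^{3/2}/\pi<92$.

For $t=\pi/4$ we have $r=0$, and~\eqref{bisect} shows that $\lambda\chi$ increases by at most $4|A(0)|$ on any interval of length $\pi/2$. If $t>\pi/4$, at most $8t/\pi$ such intervals cover $[x-t,x+t]$, and~\eqref{scale} follows again.

Now let $t\ge y$. Then $\tau\ge\tanh(y/2)$, so
\[
e^{d(re^{ix},\,\zeta)}=\tau\coth\frac y2\le\tau\Big(1+\frac2y\Big)\le\frac{4t}{y}.
\]
Combining this with~\eqref{scale} and Lemma~\ref{dist}, we obtain
\begin{equation}\label{growth}
\lambda\Delta(t)\le6000\,\frac{t^4}{y^3}\,|A(\zeta)|,\qquad t\ge y .
\end{equation}

\emph{Step 3: the trace of $DH$.} By~\eqref{DH} and Fubini's theorem,
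\[
\sigma_2\le\tr DH(z)\le\frac cy\int\frac{d\chi(t)}{\big(5+(t-x)^2/y^2\big)^3}=\frac cy\int_0^\infty\frac{6s\,\Delta(sy)}{(5+s^2)^4}\,ds .
\]
Since $\Delta(sy)\le\Delta(y\sqrt{5+s^2})$, inequality~\eqref{growth} yields
\[
\lambda\sigma_2\le6000\,c\,|A(\zeta)|\int_0^\infty\frac{6s\,ds}{(5+s^2)^2}=3600\,c\,|A(\zeta)| .
\]
By~\eqref{chain}, $\lambda\|(DF)^{-1}\|\le1.2\cdot10^7$. Hence
\begin{equation}\label{lower}
\ell\,\|(DF)^{-1}\|\le10^8\ \text{ on }\DD\setminus\{0\},\qquad
\frac{\ell^2}{L}\,\|(DF)^{-1}\|\le10^9\ \text{ on }\CC\setminus(\TT\cup\{0\}),
\end{equation}
where inside $\DD$ the second inequality follows from the first, as $\ell\le L$.

\medskip
\textbf{From derivatives to distances.}
A line segment meets $\TT\cup\{0\}$ in at most three points, so~\eqref{upper} gives the upper bounds in~\eqref{disk} and~\eqref{plane}.

For the lower bounds we may assume $\ell>0$, and for~\eqref{plane} also $L<\infty$. Let $p=F(a)$ and $q=F(b)$. If $[p,q]$ misses $\Gamma$, integrate~\eqref{lower} along it; the single point $F(0)$ does not affect the estimate. Otherwise let $p'$ and $q'$ be its first and last points on $\Gamma$. The segments $[p,p')$ and $(q',q]$ miss $\Gamma$, and they lie in $\Omega_+$ if $a,b\in\overline\DD$. Integrate~\eqref{lower} along these two segments and add the inequality $|F^{-1}(p')-F^{-1}(q')|\le|p'-q'|/\ell$, which is part of~\eqref{hyp}. This gives the lower bounds in~\eqref{disk} and~\eqref{plane}. \qed

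\section{Remarks}\label{sec:rem}

Three requirements led to the kernel $k$. It is rational so that Cauchy's formula applies. Its exponent $4$ makes the integral in Step~3 converge against the growth rate~\eqref{growth}. The number $5$ then makes its second moment equal to $1$, which is needed for~\eqref{height}.

The bound for $DF$ uses neither \eqref{norm} nor the lemmas of \S\ref{sec:conf}. So Proposition~\ref{ext} and the residue computation already show that an $L$-Lipschitz embedding of the circle extends to a $40L$-Lipschitz homeomorphism of the plane.

Kovalev's examples~\cite[\S5]{Ko19} show that the factor $40$ cannot be lowered below $\sqrt2$, and that the lower bound in~\eqref{plane} cannot depend on $\ell$ alone. He asks there whether~\eqref{disk} holds with $\ell/2$ and $2L$. Our argument does not settle that question.

\end{document}
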